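\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Irreducible $L$-functions with independent zeros\\ in twisted Witt towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract. }Let $q$ be a power of an odd prime $p$, and $\chi$ a character of $\F_q^{\times}$ with $\chi^p\neq\chi$. Artin-Schreier-Witt towers over $\F_q$ are constructed in which the $\chi$-twisted $L$-function of every layer is irreducible over all cyclotomic fields, and its zeros satisfy only the unavoidable multiplicative relation. For Gauss-Heilbronn sums modulo $p^2$, the relations are bounded in terms of Bernoulli polynomials. The Frobenius angles of Heilbronn's sum are thereby shown to be linearly independent when $p$ is regular.

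\section{Introduction}

Let $p$ be an odd prime and $q=p^a$. Denote by $\Z_q$ the ring of Witt vectors of $\F_q$, by $\Q_q$ its fraction field, and by $\omega$ the Teichm\"uller lift. Regard $\overline{\Q}$ as a subfield of both $\mathbb{C}$ and $\overline{\Q}_p$, and let $\Qab$ be the union of all cyclotomic fields. Choose primitive $p^m$-th roots of unity $\zeta_m$ with $\zeta_{m+1}^p=\zeta_m$.

Consider a series
$$f(x)=x+\sum_{l\geq1}p^l\sum_{0<j<p^l,\ p\nmid j}\omega(b_{l,j})x^j,\qquad b_{l,j}\in\F_q.$$
The Witt vector $[x]+\sum V^l[b_{l,j}x^j]$ defines a $\Z_p$-tower over the affine line. Its characters of order $p^m$ have Swan conductor $p^{m-1}$ at infinity, the least value possible. Let $\chi=\omega^{-s}$ be a character of $\F_q^{\times}$, where $0\leq s\leq q-2$. Let $s_0,\dots,s_{a-1}$ be the digits of $s$ in base $p$, indexed modulo $a$, and let $\sigma$ be their sum. The twisted $L$-function of the $m$-th layer is
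$$L_m(f,\chi;t)=\exp\Big(\sum_{k\geq1}S_k\frac{t^k}{k}\Big),\qquad
S_k=\sum_{x\in\F_{q^k}^{\times}}\chi(\mathrm{N}_{\F_{q^k}/\F_q}x)\,\zeta_m^{\Tr_{\Q_{q^k}/\Q_p}f(\omega(x))}.$$

Put $N=p^{m-1}$. By Liu [Li, Theorems 1.1 and 1.2], this is a polynomial of degree $N$, say
$$L_m(f,\chi;t)=\prod_{i=0}^{N-1}(1-\alpha_it).$$
The $\alpha_i$ are algebraic integers with distinct $p$-adic orders (Corollary 2.3), and we list them by increasing order. If $\chi$ is trivial, then $\alpha_0=1$. With that exception, all conjugates of the $\alpha_i$ have absolute value $\sqrt q$ by Weil [We], and we write $\alpha_i=\sqrt q\,e(\vartheta_i)$, where $e$ is the standard character of $\mathbb{R}/\Z$.

Define the lattice of relations
$$R_m(f,\chi)=\Big\{n\in\Z^N:\text{ some positive power of }\prod_i\alpha_i^{n_i}\text{ lies in }\Qab\Big\}.$$
It contains $\one=(1,\dots,1)$. Each factor of $L_m(f,\chi;t)$ over $\Qab$ gives a relation, so the rank of $R_m(f,\chi)$ bounds the number of irreducible factors. The equality $R_m(f,\chi)=\Z\one$ has two consequences.
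\begin{itemize}
\item[(I)] $L_m(f,\chi;t)$ is irreducible over $\Qab$, and stays so after every extension of the constant field.
\item[(LI)] The numbers $1,\vartheta_1,\dots,\vartheta_{N-1}$ are linearly independent over $\Q$.
\end{itemize}

Property (LI) is the linear independence hypothesis, brought to function fields by Cha [Ch]. Kowalski [Ko] and Perret-Gentil [PG] proved it for most members of various families by the large sieve, which needs $q$ to be large in terms of the degree. In a tower, $q$ is fixed and the degree is unbounded. There the slopes have been studied by Liu [Li], Davis-Wan-Xiao [DWX] and Ren [Re], and Wan [Wa, \S3] has asked how the splitting fields grow. Property (I) is the analogue for towers of the irreducibility in Maeda's conjecture. It cannot be read off from the Newton polygon, since $L_m(f,\chi;t)$ splits completely over $\Q_q(\zeta_m)$. We know of no earlier tower over a finite field with either property in all layers. The following theorem supplies such towers.

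\begin{theorem}Suppose that $\chi^p\neq\chi$. Let $m_0\geq1$, and let the $b_{l,j}$ with $l<m_0$ be given. Then the remaining $b_{l,j}\in\F_q$ can be chosen, in uncountably many ways, so that
$$R_m(f,\chi)=\Z\one\quad\text{for every }m>m_0.$$
In particular, there are uncountably many $f$ for which {\rm(I)} and {\rm(LI)} hold in every layer.
\end{theorem}

Now let $p\geq5$, $m=2$ and $f=x+p\,\omega(c)x$ with $c\in\F_q$. The $S_k$ are then the Gauss-Heilbronn sums modulo $p^2$. Let $B_k(x)$ be the Bernoulli polynomials, and put $h(r)=1+\frac12+\dots+\frac1r$, with $h(0)=0$. Define
$$\beta_k=\sum_{\nu=0}^{a-1}B_k(-s_\nu)\in\F_p\quad(2\leq k\leq p-2),\qquad
\delta=\sum_{\nu=0}^{a-1}(as_\nu-\sigma)\big(c^{p^\nu}+h(s_{\nu-1})\big)\in\F_q.$$
Let $\iota$ be the number of $k$ with $\beta_k=0$. For these sums no coefficient has to be chosen.

\begin{theorem}If $\delta\neq0$, then $\rank R_2(f,\chi)\leq\iota+1$. If $p\nmid a$, then $\rank R_2(f,\chi)\leq\iota+2$.
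\end{theorem}

For example, let $p\mid a$ and $\chi=\omega^{-1}$. Then $\beta_k=(-1)^kk$ and $\delta=-1-\Tr_{\F_q/\F_p}c$. So (I) and (LI) hold whenever the trace of $c$ is not $-1$.

If $\chi$ is trivial, the $S_k$ are Heilbronn sums. For $q=p$ and $c=0$, the first of them is $\sum_{x=1}^{p-1}\zeta_2^{x^p}$. These sums are real, which forces $\alpha_i\alpha_{p-i}=q$. Let $i(p)$ be the index of irregularity, that is, the number of Bernoulli numbers $B_2,B_4,\dots,B_{p-3}$ divisible by $p$.

\begin{corollary}Let $\chi$ be trivial and $p\nmid a$. For every $c\in\F_q$, the numbers $1,\vartheta_1,\dots,\vartheta_{(p-1)/2}$ span a $\Q$-space of dimension at least $\frac{p+1}{2}-i(p)$. If $p$ is regular, they are linearly independent.
\end{corollary}

Theorem 1.1 does not cover $p=2$ or $\chi^p=\chi$. In particular, it leaves open the untwisted case, which governs the zeta functions of the $\Z_p$-tower itself. Corollary 1.3 leaves open full independence at irregular primes.

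Both theorems rest on Kummer's logarithmic derivative, which turns a multiplicative relation into linear equations modulo $p$. We compute those equations from a triangular factorization of the Dwork operator. For Theorem 1.1 there are fewer free coefficients than zeros. The twist makes up the difference, because it allows one coefficient to remove two relations.

\section{The Dwork operator}

This section gives a formula for the $\alpha_i$. Fix $m\geq2$.

Let $E(X)=\exp(\sum_{l\geq0}X^{p^l}/p^l)\in\Z_p[[X]]$ be the Artin-Hasse series. Let $\pi_l$ be the uniformizer of $\Q_p(\zeta_l)$ with $E(\pi_l)=\zeta_l$. Put $\pi=\pi_m$, $O=\Z_q[\pi]$ and $K=\Q_q(\pi)$. Then $O/(p)=\F_q[\pi]/(\pi^{(p-1)N})$. From $E(\pi_1)=E(\pi)^N\equiv E(\pi^N)$ we get
\begin{equation}\label{pi}\pi_1\equiv\pi^N\pmod p.\end{equation}

We recall the trace formula; see Liu-Wei [LW] and Liu [Li, \S2]. Put
$$F_\nu(x)=E(\pi x)\prod_{l=1}^{m-1}\prod_jE\big(\pi_{m-l}\,\omega(b_{l,j})^{p^\nu}x^j\big).$$
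The term of $S_k$ at a point is the value of $\prod_{\nu=0}^{ak-1}x^{-s_\nu p^\nu}F_\nu(x^{p^\nu})$ at its Teichm\"uller lift. Let $\psi(\sum c_nx^n)=\sum c_{pn}x^n$. The operators $\Psi_\nu=\psi\circ x^{-s_\nu}F_\nu$ act on power series. With $\Psi=\Psi_{a-1}\cdots\Psi_0$, we have $S_k=(q^k-1)\Tr\Psi^k$. Hence
\begin{equation}\label{trace}L_m(f,\chi;t)=\det(1-t\Psi)/\det(1-qt\Psi).\end{equation}

Put $X=\pi x$ and $z=-\pi^{p-1}$. Write $\coef_i(g)$ for the coefficient of $X^i$ in $g$, and identify an operator $A$ with the matrix $(\coef_i(AX^j))_{i,j\geq0}$. Since $\pi_{m-l}$ has $\pi$-adic order $p^l$,
$$F_\nu=E(X)H_\nu(X),\qquad H_\nu\in1+\pi XO[[X]].$$
For $0\leq r\leq p-1$, define
$$Dg(X)=g(zX),\qquad \Phi_r(g)=\sum_{i\geq0}(-1)^i\coef_{pi+r}(Eg)X^i.$$
Then $\Psi_\nu=\pi^{s_\nu}D\,\Phi_{s_\nu}H_\nu$.

Write $\theta=X\frac{d}{dX}$, $u=\sum_{l\geq0}X^{p^l}$, $G_r=\Phi_r(1)$ and $(y)_j=y(y-1)\cdots(y-j+1)$. Define
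$$T_r(X^j)=(X+r)_j,\qquad \Lambda_r(g)=G_r(X)\,g(u).$$
The matrix $T_r$ is upper unitriangular. The matrix $\Lambda_r$ is lower triangular, with diagonal entries $1/r!$.

\begin{lemma}We have $\Phi_r(X^{j+1})=(p\theta+u+r-j)\Phi_r(X^j)$. Consequently $\Phi_r\equiv\Lambda_rT_r\pmod p$.
\end{lemma}
{\it Proof. }As $\theta E=uE$, we have $\theta(EX^j)=E\cdot(jX^j+X^{j+1}+u(X^p)X^j)$. Taking the coefficients of index $pi+r$ gives
$$(p\theta+r)\Phi_r(X^j)=j\Phi_r(X^j)+\Phi_r(X^{j+1})+u(-X)\Phi_r(X^j).$$
Since $u(-X)=-u$, this is the first assertion. By induction, $\Phi_r(X^j)\equiv G_r\cdot(u+r)_j\pmod p$.\done

Let $d_n(A)$ be the leading $n\times n$ minor of $A$. The lemma shows that $d_n(\Phi_r)$ is a unit. Liu [Li, Proposition 5.3] obtained this by evaluating a determinant, and deduced the slopes from it.

\begin{lemma}Let $z$ and the entries of $A_0,\dots,A_{a-1}$ be indeterminates. Let $\mathcal{U}$ be the ring generated over $\Z$ by the entries and all $d_n(A_\nu)^{-1}$. There are units $U_i\in\mathcal{U}[[z]]$ such that
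$$\det(1-tDA_{a-1}\cdots DA_0)=\prod_{i\geq0}(1-z^{ai}U_it),\qquad
U_i\equiv\prod_\nu\frac{d_{i+1}(A_\nu)}{d_i(A_\nu)}\pmod z.$$
\end{lemma}
{\it Proof. }By the Cauchy-Binet formula, the coefficient of $(-t)^n$ is $z^{an(n-1)/2}c_n$, with $c_n\equiv\prod_\nu d_n(A_\nu)\pmod z$. Substitute $t=z^{-ai}y$ and multiply by $z^{ai(i+1)/2}$. The determinant becomes
$$\sum_nz^{a(n-i)(n-i-1)/2}c_n(-y)^n\equiv(-y)^i(c_i-c_{i+1}y)\pmod z.$$
Hensel's lemma gives a root $y=U_i^{-1}\equiv c_i/c_{i+1}$. The $z$-adic Newton polygon shows that these roots account for all zeros of the determinant.\done

The lemma specializes to any $z$-adically complete ring in which the $d_n(A_\nu)$ are units. Congruent matrices then have congruent $U_i$.

\begin{corollary}For $0\leq i<N$ we have $\alpha_i=\pi^\sigma z^{ai}U_i$, where $U_i$ is evaluated at $A_\nu=\Phi_{s_\nu}H_\nu$.
\end{corollary}
{\it Proof. }The eigenvalues of $\Psi$ are the $\pi^\sigma z^{ai}U_i$, of $\pi$-adic order $\sigma+(p-1)ai$. Those of $q\Psi$ have order at least $\sigma+(p-1)aN$. So the first $N$ eigenvalues do not cancel in (\ref{trace}).\done

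We shall also need the operator $Y_r=T_rXT_r^{-1}$, which sends $g(X)$ to $(X+r)g(X-1)$. The $i$-th diagonal entry of $Y_r^j$ is
\begin{align}
w_j(i,r)&=\coef_i\big((X+r)_j(X-j)^i\big)=\sum_{k=0}^j(-j)^k\coef_k\big((X+r)_j\big)\binom ik\nonumber\\
&=(-j)^j\binom ij+(-j)^{j-1}\Big(jr-\binom j2\Big)\binom i{j-1}+\cdots.\label{w}
\end{align}

\section{The logarithmic derivative}

Here the rank of $R=R_m(f,\chi)$ is bounded by a linear system modulo $p$.

Write an element of $K^{\times}$ as $y=\pi^vg(\pi)$, with $g$ an invertible power series over $\Z_q$. Following Kummer, put
$$\ell(y)=v+\frac{\pi g'(\pi)}{g(\pi)}=\sum_k\ell_k(y)\pi^k\in\F_q[\pi]/(\pi^{(p-2)N}).$$
Since $\pi\frac{d}{d\pi}$ is a derivation of $O/(p)$, this is a well-defined homomorphism. Call $k$ admissible if $0\leq k<(p-2)N$ and $k\notin\{1,p,p^2,\dots\}$.

\begin{prop}If $n\in R$ and $k$ is admissible, then $\sum_in_i\ell_k(\alpha_i)=0$.
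\end{prop}

Put $K_1=\Q_q(\zeta_1)$. By (\ref{pi}), $\ell$ vanishes on $\pi_1$ and on the units of $\Z_q[\pi_1]$, hence on $K_1^{\times}$. Moreover $\ell(\zeta_m)=\ell(E(\pi))=\sum_l\pi^{p^l}$. So the proposition is a consequence of the next lemma.

\begin{lemma}If $n\in R$, then $y=\prod_i\alpha_i^{n_i}$ lies in $\zeta_m^{\Z}K_1^{\times}$.
\end{lemma}
{\it Proof. }By Corollary 2.3, $y\in K$. Let $y^g$, $g\geq1$, lie in an abelian number field $M$. Each $\alpha_i$ divides $q$, so $y^g$ is a unit away from $p$. All its complex absolute values are equal.

Choose $\tau\in\mathrm{Gal}(\overline{\Q}_p/\Q_q)$ with $\tau\zeta_m=\zeta_m^{1+p}$. It generates $\mathrm{Gal}(K/K_1)$. It fixes one prime of $M$ above $p$, and so all of them, as $M$ is abelian. Thus $\tau(y^g)/y^g$ is a unit whose complex absolute values are all $1$. By Kronecker's theorem, $\eta=\tau(y)/y$ is a root of unity.

The roots of unity of $K$ form the group $\mu_{(q-1)p^m}$, on which the norm to $K_1$ is the $N$-th power map. As $\eta$ has norm $1$, we get $\eta=\zeta_m^{pv}=\tau(\zeta_m^v)/\zeta_m^v$ for some $v$. Hence $\tau$ fixes $y\zeta_m^{-v}$.\done

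The group $\Z^N/R$ is torsion-free by definition, so $R/pR$ embeds in $\F_p^N$. This gives the bound we want.

\begin{corollary}The rank of $R$ is at most the dimension of the space of $n\in\F_p^N$ with $\sum_in_i\ell_k(\alpha_i)=0$ for all admissible $k$.
\end{corollary}

\section{The construction of the towers}

The function $L_m(f,\chi;t)$ depends only on the $b_{l,j}$ with $l<m$. So Theorem 1.1 follows by induction on $m$ from the proposition below, in which $b_j=b_{m-1,j}$. The free choice of $b_{N-1}$ in each layer yields uncountably many $f$.

\begin{prop}Suppose that $\chi^p\neq\chi$ and $m\geq2$. Let $b_{N-1}$ and the $b_{l,j}$ with $l<m-1$ be given. Then the other $b_j$ can be chosen so that $R_m(f,\chi)=\Z\one$.
\end{prop}

Let $J$ be the set of $j$ with $1\leq j\leq N-2$ and $p\nmid j$. For $j\in J$, the number $N-j$ is admissible. For $n\in\F_p^N$, put
$$\rho_j(n)=\sum_in_i\ell_{N-j}(\alpha_i)\in\F_q,\qquad w_j(n,r)=\sum_in_iw_j(i,r)\in\F_p.$$
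Proposition 3.1 gives $\rho_j(\one)=0$. Also $w_j(\one,r)=0$, because $\sum_{i<N}\binom ik=\binom N{k+1}$ is divisible by $p$ for $k\leq N-2$. So these maps are defined on $Q=\F_p^N/\F_p\one$. By Corollary 3.3, it is enough to make the common kernel of the $\rho_j$ on $Q$ zero. We need three lemmas.

\begin{lemma}The map $\rho_j$ does not depend on the $b_{j'}$ with $j'<j$. If $\rho_j^0$ denotes its value at $b_j=0$, then
$$\rho_j(n)=\rho_j^0(n)-j\sum_{\nu=0}^{a-1}w_j(n,s_\nu)\,b_j^{p^\nu}.$$
\end{lemma}
{\it Proof. }Change $b_j$ from $0$ to $b$, keeping the other coefficients fixed. Put $\varepsilon=\pi^{N-j}$ and compute modulo $\varepsilon\pi$. By (\ref{pi}), $H_\nu$ is multiplied by $1+\varepsilon b^{p^\nu}X^j$. By Lemma 2.1, the matrix $A_\nu=\Phi_{s_\nu}H_\nu$ is congruent to $\Lambda_{s_\nu}T_{s_\nu}$ modulo $\pi$, and it changes by
$$\varepsilon b^{p^\nu}\Lambda_{s_\nu}T_{s_\nu}X^j=\varepsilon b^{p^\nu}\Lambda_{s_\nu}Y_{s_\nu}^jT_{s_\nu}.$$
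Both $\varepsilon^2$ and $\varepsilon z$ vanish modulo $\varepsilon\pi$. So the change in $U_i$ is the first-order change of $\prod_\nu d_{i+1}(A_\nu)/d_i(A_\nu)$ at $A_\nu=\Lambda_{s_\nu}T_{s_\nu}$. By triangularity,
$$d_k\big(\Lambda_r(1+\varepsilon b^{p^\nu}Y_r^j)T_r\big)\equiv d_k(\Lambda_r)\Big(1+\varepsilon b^{p^\nu}\sum_{i<k}w_j(i,r)\Big).$$
Therefore $\alpha_i$ is multiplied by a unit congruent to $1+\varepsilon\sum_\nu b^{p^\nu}w_j(i,s_\nu)$. This leaves $\ell_k(\alpha_i)$ unchanged for $k<N-j$, and adds $-j\sum_\nu b^{p^\nu}w_j(i,s_\nu)$ to $\ell_{N-j}(\alpha_i)$. The formula follows. The same computation with $j'$ in place of $j$ gives the first assertion.\done

Since $\chi^p\neq\chi$, the digits $s_\nu$ are not all equal. Fix two distinct digits $r$ and $r'$ among them. For $j\in J$, define
$$\kappa_j(n)=\begin{cases}\big(w_j(n,r),\,w_j(n,r')\big),&j\equiv1\pmod p,\\ w_j(n,r),&\text{otherwise.}\end{cases}$$

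\begin{lemma}The common kernel of the $\kappa_j$ on $Q$ is zero.
\end{lemma}
{\it Proof. }The functions $\binom ik$, $0\leq k<N$, form a basis of the $\F_p$-valued functions on $\{0,\dots,N-1\}$. Define degrees with respect to this basis. By (\ref{w}), $w_j(i,r)$ has degree $j$, and $w_j(i,r)-w_j(i,r')$ has degree $j-1$. The first functions supply the degrees in $J$. The second, for $j\equiv1\pmod p$, supply the degrees $0,p,\dots,N-p$. We thus have $N-1$ independent forms on $Q$.\done

\begin{lemma}Let $W$ be a subspace of $\F_p^a$ of dimension at most $2$, and let $\rho:W\rightarrow\F_q$ be $\F_p$-linear. For some $b\in\F_q$, the map $v\mapsto\rho(v)+\sum_\nu v_\nu b^{p^\nu}$ is injective on $W$.
\end{lemma}
{\it Proof. }For $v\neq0$, the polynomial $\sum_\nu v_\nu b^{p^\nu}$ in $b$ is nonzero of degree less than $q$. So it defines an $\F_p$-linear endomorphism of $\F_q$, of some rank $k\geq1$. At most $q/p^k$ values of $b$ put the line $\F_pv$ in the kernel.

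If $k=1$, the endomorphism has the form $b\mapsto\lambda\Tr_{\F_q/\F_p}(\mu b)$, so $v_\nu=\lambda\mu^{p^\nu}$. As the $v_\nu$ lie in $\F_p$, so does $\mu^{p-1}$, and $v$ is an eigenvector of the cyclic shift. The eigenspaces of that shift are lines, so $W$ contains at most two lines with $k=1$. It contains at most $p+1$ lines in all. Hence the proportion of $b$ excluded is at most $2/p+(p-1)/p^2$, which is less than $1$.\done

{\it Proof of Proposition 4.1. }We choose the $b_j$, $j\in J$, in decreasing order of $j$. We arrange that, once $b_j$ is chosen, the maps
$$\rho_{j'}\ \ (j'\geq j),\qquad \kappa_{j'}\ \ (j'<j)$$
have zero common kernel on $Q$. By Lemma 4.2, later choices do not alter these maps. Lemma 4.3 starts the induction.

Suppose that $b_j$ is the next coefficient. Let $W$ be the common kernel of the $\rho_{j'}$ with $j'>j$ and the $\kappa_{j'}$ with $j'<j$. By induction, $\kappa_j$ is injective on $W$. So $\dim W\leq2$, and $n\mapsto(-jw_j(n,s_\nu))_\nu$ embeds $W$ in $\F_p^a$. By Lemmas 4.2 and 4.4, some value of $b_j$ makes $\rho_j$ injective on $W$. This completes the step. At the end, the $\rho_j$ have zero common kernel on $Q$.\done

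\section{The sums modulo $p^2$}

Let $p\geq5$, $m=2$ and $f=x+p\,\omega(c)x$. Theorem 1.2 and Corollary 1.3 will be deduced from an expansion of $\ell(\alpha_i)$. Let $W_p=((p-1)!+1)/p$ be the Wilson quotient, and put $\gamma_\nu=W_p-h(s_{\nu-1})-c^{p^\nu}\in\F_q$.

\begin{prop}There are polynomials $P_k$ over $\F_q$, with $\deg P_k\leq k$, such that
$$\ell(\alpha_i)=\sigma-ai-\sum_{k=1}^{p-2}P_k(i)z^k,\qquad 0\leq i<p.$$
We have $P_1(i)=\sum_\nu\gamma_\nu(s_\nu-i)$. For $k\geq2$, the coefficient of $\binom ik$ in $P_k(i)$ is $(-k)^k\beta_{p-k}/k$.
\end{prop}

{\it Proof of Theorem 1.2. }The numbers $k(p-1)$, $0\leq k\leq p-2$, are admissible. By Corollary 3.3, $p-\rank R_2(f,\chi)$ is at least the dimension of the $\F_q$-span of $\sigma-ai,P_1(i),\dots,P_{p-2}(i)$, viewed as functions on $\F_p$. Exactly $p-3-\iota$ of the $P_k$ with $k\geq2$ have degree $k$. If $p\nmid a$, then $\sigma-ai$ has degree $1$, which gives the second bound. The determinant of the coefficients of $\sigma-ai$ and $P_1(i)$ is
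$$\sum_\nu\gamma_\nu(as_\nu-\sigma)=-\delta.$$
If it is nonzero, these two span the polynomials of degree at most $1$, which gives the first bound.\done

{\it Proof of Corollary 1.3. }Here $\beta_k=aB_k$, so $\iota=\frac{p-3}2+i(p)$. By Theorem 1.2, $\Z^p/R_2(f,\chi)$ has rank at least $\frac{p-1}2-i(p)$. The substitution $x\mapsto-x$ shows that the $S_k$ are real. So $\alpha\mapsto q/\alpha$ permutes $\alpha_1,\dots,\alpha_{p-1}$, and comparing orders gives $\alpha_i\alpha_{p-i}=q$. As $\alpha_0=1$, the quotient is generated by the basis vectors of index $1,\dots,\frac{p-1}2$. At least $\frac{p-1}2-i(p)$ of these are independent in it. The corresponding $\vartheta_i$, together with $1$, are linearly independent over $\Q$.\done

Proposition 5.1 needs two lemmas. For $r=0$, the connection of the first with Bernoulli numbers is studied by Avitabile-Mattarei [AM] and by Clare [Cl], who also works with the falling factorial $(X)_p$.

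\begin{lemma}For $0\leq r\leq p-1$,
$$\frac{\theta G_r}{G_r}\equiv(W_p-h(r))X+\sum_{k=2}^{p-2}\frac{B_{p-k}(-r)}{k}X^k\pmod{p,\,X^{p-1}}.$$
\end{lemma}
{\it Proof. }Put $P(y)=(y)_p$. By definition $\Phi_0(X^p)=-XG_0$. So Lemma 2.1 gives
$$-XG_0=P(u+p\theta)G_0\equiv P(u)G_0+pP'(u)\,\theta G_0+\tfrac p2P''(u)\,(\theta u)\,G_0\pmod{p^2}.$$
Modulo $p$ we have $P'\equiv-1$ and $P''\equiv0$. Hence $\theta G_0/G_0\equiv(P(u)+X)/p\pmod p$, and modulo $X^p$ we may replace $u$ by $X$.

The coefficient of $X$ in $(P(X)+X)/p$ is $W_p$. For $2\leq k\leq p-2$ and $n=p-k$, the coefficient of $X^k$ is $(-1)^ne_n/p$, where $e_n$ is the $n$-th elementary symmetric function of $1,\dots,p-1$. Glaisher's congruence $ne_n\equiv(-1)^{n-1}pB_n\pmod{p^2}$, proved for instance in [Cl, \S5], now settles the case $r=0$.

In general $G_0=\Phi_r(X^r)\equiv G_r\prod_{v=1}^r(u+v)\pmod p$. So for $k<p$, the coefficient of $X^k$ in $\theta G_r/G_r-\theta G_0/G_0$ is $\sum_{v=1}^r(-v)^{-k}$. For $k=1$ this is $-h(r)$. For $2\leq k\leq p-2$ it is $(B_n(-r)-B_n)/k$ modulo $p$, because $B_n(y+1)-B_n(y)=ny^{n-1}$.\done

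In the next lemma $z$ is an indeterminate. We shall move factors across $D$, from one $A_\nu$ to its cyclic neighbour. This preserves the determinant in Lemma 2.2, by its invariance under cyclic permutation of the factors (Serre [Se]). So it preserves the $U_i$. The argument is that of the Birkhoff normal form.

\begin{lemma}Let $\Gamma_\nu\in1+X\F_q[X]$, write $\theta\Gamma_\nu/\Gamma_\nu=\sum_k\gamma_{\nu,k}X^k$, and take $A_\nu=T_{s_\nu}\Gamma_\nu(zX)$. For $1\leq k<p$, the coefficient of $z^k$ in $\frac{z}{U_i}\frac{dU_i}{dz}$ is
$$\sum_\nu\gamma_{\nu,k}\,w_k(i,s_\nu)+Q_k(i),$$
where $Q_k$ is a polynomial of degree less than $k$, and $Q_1=0$.
\end{lemma}
{\it Proof. }Lift $\Gamma_\nu$ to $1+X\Z_q[X]$, so that $U_i\in\Z_q[[z]]^{\times}$. A polynomial of degree less than $p$ with values in $\Z_q$ at all $i\geq0$ has coefficients in $\Z_q$. So it is enough to argue over $\Q_q$.

Put $\partial=\frac d{dX}$. Let $\mathcal{A}_k$ be the space of operators $\sum_{l\leq k}X^l\varphi_l(\partial)$ on $\Q_q[X]$, where the $\varphi_l$ are power series. We have $\mathcal{A}_k\mathcal{A}_l\subset\mathcal{A}_{k+l}$ and $[\mathcal{A}_k,\mathcal{A}_l]\subset\mathcal{A}_{k+l-1}$. The $i$-th diagonal entry of an element of $\mathcal{A}_k$ is a polynomial in $i$ of degree at most $k$. Put
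$$\mathfrak{g}=\prod_{l\geq1}z^l\mathcal{A}_l,\qquad\mathfrak{h}_k=\prod_{l>k}z^l\mathcal{A}_{l-1}\quad(k\geq1).$$
Then $\mathfrak{g}$ is a Lie algebra, each $\mathfrak{h}_k$ is an ideal, and $[z^k\mathcal{A}_k,\mathfrak{g}]\subset\mathfrak{h}_k$. Products in $\exp\mathfrak{g}$ are computed by the Campbell-Hausdorff formula. Note also that
\begin{equation}\label{conj}DX^l\partial^vD^{-1}=z^{l-v}X^l\partial^v.\end{equation}

We first bring the $A_\nu$ into $\exp\mathfrak{g}$. Choose $\xi(y)\in y^2\Q[[y]]$ such that $\exp(\xi(y)\frac d{dy})$ is the substitution $y\mapsto\log(1+y)$. Applying both sides to $e^{yX}$, we find $T_r=e^{r\partial}\exp(X\xi(\partial))$. Hence
$$D^{-1}T_rD=e^{rz\partial}\exp\big(z^{-1}X\xi(z\partial)\big).$$
Both exponents lie in $\mathfrak{g}$ and have zero diagonal. Write $A_\nu=\Gamma_\nu(zY_{s_\nu})T_{s_\nu}$, and move each $T_{s_\nu}$ to the right across $D$. This replaces $A_\nu$ by $(D^{-1}T_{s_{\nu+1}}D)\,\Gamma_\nu(zY_{s_\nu})$. Since $Y_r=(X+r)e^{-\partial}\in\mathcal{A}_1$, the new matrix is $\exp Z_\nu$ with $Z_\nu\in\mathfrak{g}$, and
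\begin{equation}\label{diag}
\operatorname{diag}Z_\nu\equiv\sum_{k\geq1}\frac{\gamma_{\nu,k}}kz^k\operatorname{diag}Y_{s_\nu}^k\pmod{\mathfrak{h}_1}.
\end{equation}

Now suppose that every $Z_\nu$ is diagonal modulo $z^k$, as is the case for $k=1$. Let $Z_\nu^+$ and $Z_\nu^-$ be the parts of its $z^k$-coefficient that raise and lower the degree in $X$. Both lie in $\mathcal{A}_k$, and
$$\exp Z_\nu=\exp(z^kZ_\nu^+)\exp(Z_\nu')\exp(z^kZ_\nu^-),\qquad Z_\nu'\equiv Z_\nu-z^k(Z_\nu^++Z_\nu^-)\pmod{\mathfrak{h}_k}.$$
Move the first factor to the left across $D$, and the last to the right. Their exponents become $z^kDZ_\nu^+D^{-1}$ and $z^kD^{-1}Z_\nu^-D$, which lie in $\mathfrak{h}_k$ by (\ref{conj}). So the new $Z_\nu$ is congruent to $Z_\nu'$ modulo $\mathfrak{h}_k$. It is diagonal modulo $z^{k+1}$, and it still satisfies (\ref{diag}).

After $p-1$ steps, every $Z_\nu$ is diagonal modulo $z^p$. Then $\log U_i\equiv\sum_\nu(Z_\nu)_{ii}\pmod{z^p}$, and (\ref{diag}) gives the lemma.\done

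{\it Proof of Proposition 5.1. }The element $z^{p-1}$ has $\pi$-adic order $(p-1)^2>(p-2)p$, so we need $U_i$ only modulo $z^{p-1}$. The ring $O/(z^{p-1})$ has characteristic $p$. By (\ref{pi}) and Lemma 2.1, over this ring
$$\Phi_{s_\nu}H_\nu=\Lambda_{s_\nu}T_{s_\nu}E(-c^{p^\nu}zX).$$
We may therefore compute $U_i$ from the right-hand sides over $\F_q[[z]]$, with $z$ an indeterminate.

We have $D\Lambda_r=\Lambda_r'D$, where $\Lambda_r'g=G_r(zX)\,g(u(zX)/z)$. Modulo $z^{p-1}$, the operator $\Lambda_r'$ is multiplication by $G_r(zX)$. Move each $\Lambda_{s_\nu}$ to the left across $D$. Modulo $z^{p-1}$ and up to constant factors, the matrices become $T_{s_\nu}\Gamma_\nu(zX)$, where
$$\Gamma_\nu(X)\equiv s_{\nu-1}!\,G_{s_{\nu-1}}(X)\,E(-c^{p^\nu}X)\pmod{X^{p-1}}.$$
By Lemma 5.2, $\gamma_{\nu,1}=\gamma_\nu$, and $\gamma_{\nu,k}=B_{p-k}(-s_{\nu-1})/k$ for $2\leq k\leq p-2$.

Finally, $\pi\frac d{d\pi}=-z\frac d{dz}$ in characteristic $p$. So Corollary 2.3 gives
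$$\ell(\alpha_i)=\sigma-ai-\frac{z}{U_i}\frac{dU_i}{dz}.$$
Lemma 5.3 and (\ref{w}) now yield the stated polynomials $P_k$.\done

\end{document}
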